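\documentclass[a4paper,11pt]{article}
\usepackage{amssymb, amsfonts, amsmath, amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{notation}{Notation}[section]
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}
\newcommand{\Rd}{\mathbb{R}^{d}}

\title{A short proof of the nondegeneracy of ground states for Sobolev-critical scalar field equations at high frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Akahori and Murata proved that, in dimensions three and four, the ground states of a Sobolev-critical scalar field equation with a general subcritical perturbation are nondegenerate at high frequencies. Their proof uses resolvent estimates to cope with the fact that the limiting profile is not square integrable. We give a short proof by radial comparison arguments, in which this fact becomes an advantage. The ratio of a radial kernel element to the ground state is monotone outside the concentration region, and that exterior region carries asymptotically all of the mass. The resulting inequality contradicts Pohozaev's identity and its linearization. The proof needs no resolvent estimate and no rate of convergence, and it applies to all positive radially decreasing solutions in all dimensions $d\ge 3$.
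\end{abstract}

\noindent
{\bf Mathematics Subject Classification}~35J61, 35B09, 35B33, 35Q55

\section{Introduction}\label{sec:intro}

This paper is concerned with positive solutions of the scalar field equation
\begin{equation}\label{eq:main}
-\Delta u+\omega u-u^{q}-g(u)=0 \quad \mbox{in $\Rd$},
\qquad q:=\frac{d+2}{d-2},
\end{equation}
with $d\ge 3$, a frequency $\omega>0$ and a subcritical perturbation $g$ (see Assumption \ref{ass}).

Akahori and Murata \cite[Theorem 1.1]{AM} proved that the ground states of \eqref{eq:main} are nondegenerate when $d=3,4$ and $\omega$ is large. Our purpose is to give a short and elementary proof of their theorem (see Theorem \ref{thm:main}).

As $\omega\to\infty$, the rescaled ground states approach the Aubin--Talenti function
\begin{equation}\label{eq:W}
W(x):=\Big(1+\frac{|x|^{2}}{d(d-2)}\Big)^{-\frac{d-2}{2}},
\end{equation}
whose linearized operator has a radial zero mode generated by scaling. For $d\ge 5$ and a pure power $g$, Akahori, Ibrahim, Ikoma, Kikuchi and Nawa \cite{AIIKN} showed that this mode does not persist, by passing to the limit in identities of Pohozaev type. That step requires $W\in L^{2}(\Rd)$, which fails for $d=3,4$. The proof in \cite{AM}, which corrects and extends an argument of \cite{AIK}, replaces it by estimates for a perturbed resolvent, a modulation of the scale, a rate of convergence to $W$, and a sharp asymptotic relation between the frequency and the maximum of the ground state. It also relies on uniform decay estimates obtained as in \cite{AIIKN}, through the Kelvin transform and Moser's iteration.

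For more special nonlinearities, nondegeneracy is now known at every frequency. Liu, Liu, Song and Zou \cite{LLSZ} treat positive sums of powers for $d\ge 5$. Song and Zou \cite[Theorem 1.2]{SZ2} treat such sums for $d=3$ when all powers are at least cubic. The general frameworks of these two papers impose pointwise conditions involving $g''$, whereas \cite{AM} requires of $g''$ only continuity.

We work under the following hypotheses:

\begin{assumption}\label{ass}
The function $g\colon[0,\infty)\to\mathbb{R}$ is of class $C^{1}$, does not depend on $\omega$, vanishes at $0$, and has the following properties:
\begin{enumerate}
\item $tg'(t)-g(t)\ge 0$ for all $t>0$.
\item There are exponents $p_{1},p_{2}$ and a constant $C_{2}>0$ such that
\begin{gather}
\label{eq:exponents}
\max\Big\{\frac{2}{d-2},1\Big\}<p_{1}\le p_{2}<q,
\qquad p_{2}>q-2,
\\[4pt]
\label{eq:growth}
\limsup_{t\to 0}\frac{|g'(t)|}{t^{p_{1}-1}}<\infty,
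\qquad
\lim_{t\to\infty}\frac{g'(t)}{t^{p_{2}-1}}=C_{2}.
\end{gather}
\end{enumerate}
\end{assumption}

\begin{remark}
Put $G(t):=\int_{0}^{t}g(s)\,ds$. Every nonlinearity admitted in \cite[Assumption 1.1]{AM} satisfies Assumption \ref{ass}. That paper requires in addition $g\in C^{2}((0,\infty))$ and a lower bound $G(t)-\frac{1}{q+1}tg(t)\ge C_{3}t^{p_{2}+1}$ with $C_{3}>0$. We use neither.
\end{remark}

A ground state is a minimizer of the action
\[
\mathcal{S}_{\omega}(u):=\int_{\Rd}\Big\{\frac{1}{2}|\nabla u|^{2}+\frac{\omega}{2}|u|^{2}-\frac{|u|^{q+1}}{q+1}-G(|u|)\Big\}
\]
among the nonzero $u\in H^{1}(\Rd)$ with $\mathcal{N}_{\omega}(u):=\mathcal{S}_{\omega}'(u)u=0$. The theorem of \cite{AM} is stated for ground states which are positive, radial, decreasing $C^{2}$-solutions of \eqref{eq:main}. Only these properties enter our proof of nondegeneracy, so we adopt the following notation:

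\begin{notation}\label{not:1}
\begin{enumerate}
\item $\Phi_{\omega}$ stands for any solution of \eqref{eq:main} in $H^{1}(\Rd)\cap C^{2}(\Rd)$ which is positive, radial and nonincreasing in $|x|$.
\item Functions are real-valued, $\langle\cdot,\cdot\rangle$ is the inner product of $L^{2}(\Rd)$, and $H^{1}_{\rm rad}(\Rd)$ is the space of radial functions in $H^{1}(\Rd)$.
\item We put $f_{\omega}(t):=t^{q}+g(t)-\omega t$, so that $-\Delta\Phi_{\omega}=f_{\omega}(\Phi_{\omega})$. The linearized operator, with domain $H^{2}(\Rd)$, and its bilinear form are
\[
L_{\omega,+}:=-\Delta-f_{\omega}'(\Phi_{\omega}),
\qquad
B_{\omega}(u,v):=\langle\nabla u,\nabla v\rangle-\langle f_{\omega}'(\Phi_{\omega})u,v\rangle .
\]
\end{enumerate}
\end{notation}

The main result contains \cite[Theorem 1.1]{AM}:

\begin{theorem}\label{thm:main}
Let $d\ge 3$ and let $g$ satisfy Assumption \ref{ass}. There is $\omega_{\rm ng}>0$ such that, for every $\omega>\omega_{\rm ng}$ and every $\Phi_{\omega}$ as in Notation \ref{not:1}:
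\begin{enumerate}
\item[(i)] If $u\in H^{1}_{\rm rad}(\Rd)$ and $B_{\omega}(u,v)=0$ for all $v\in H^{1}_{\rm rad}(\Rd)$, then $u\equiv 0$.
\item[(ii)] $\operatorname{Ker}L_{\omega,+}=\operatorname{span}\{\partial_{1}\Phi_{\omega},\ldots,\partial_{d}\Phi_{\omega}\}$.
\end{enumerate}
\end{theorem}

The version for complex-valued functions, with the complex span in (ii), follows by separating real and imaginary parts.

\begin{remark}
Several ingredients of the proof are known.
\begin{enumerate}
\item The argument by contradiction, the convergence of a rescaled kernel element to the scaling mode, and the linearized Pohozaev identity follow \cite{AIIKN,AM}.
\item The pointwise bound \eqref{eq:bubble} is of the type introduced by Atkinson and Peletier \cite{AP}. The same bound is proved under different hypotheses in \cite[Proposition 2.7]{LLSZ}, also from the sign of a Pohozaev function.
\item The monotonicity of a kernel element divided by the solution is a Sturm comparison argument. It appears in \cite[Lemma 6.1]{SZ1} for subcritical solutions of Morse index one. The sign of a Wronskian is also used in \cite[Section 5.3]{SZ2}, together with asymptotic expansions.
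\item The passage from (i) to (ii) combines two standard tools, reflections and Picone's identity.
\end{enumerate}
The step which is new, to our knowledge, is \eqref{eq:key}. It combines this monotonicity with $W\notin L^{2}(\Rd)$ to bound the quotient of two divergent integrals, without finding the size of either. This is what makes the resolvent analysis unnecessary.
\end{remark}

For completeness we also prove the second result of \cite{AM}. Here we only condense the standard argument given there, and the result is not used for Theorem \ref{thm:main}.

\begin{theorem}\label{thm:morse}
Let $d\ge 3$ and $\omega>0$, let $g$ satisfy Assumption \ref{ass}, and suppose that $\Phi_{\omega}$ is a ground state. Then:
\begin{enumerate}
\item[(i)] $B_{\omega}(u,u)\ge 0$ for every $u\in H^{1}(\Rd)$ with $\mathcal{N}_{\omega}'(\Phi_{\omega})u=0$.
\item[(ii)] $L_{\omega,+}$ has exactly one negative eigenvalue, counted with multiplicity.
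\end{enumerate}
\end{theorem}

Section \ref{sec:pre} collects notation and elementary facts. Section \ref{sec:prop} compares $\Phi_{\omega}$ with $W$. Theorems \ref{thm:main} and \ref{thm:morse} are proved in Sections \ref{sec:proof} and \ref{sec:morse}, respectively.

\section{Preliminaries}\label{sec:pre}

From now on, $d\ge 3$ and Assumption \ref{ass} is in force.

\begin{notation}
\begin{enumerate}
\item $X\lesssim Y$ means $X\le CY$ with $C>0$ depending only on $d$ and $g$. Radial functions are also regarded as functions of $r=|x|$.

\item We put $a:=\frac{d-2}{2}$ and $\Lambda u:=au+x\cdot\nabla u$. Thus $d=2a+2$ and $aq=a+2$. Direct computation gives
\begin{equation}\label{eq:LW}
-\Delta W=W^{q},
\qquad
-\Delta\Lambda W=qW^{q-1}\Lambda W,
\qquad
\frac{\Lambda W}{W}=a\,\frac{d(d-2)-r^{2}}{d(d-2)+r^{2}}.
\end{equation}
If $p>\frac{2}{d-2}$, then $W^{p+1}$ is integrable, and integration by parts gives
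\begin{equation}\label{eq:moment}
(p+1)\int_{\Rd}W^{p}\Lambda W=\{a(p+1)-d\}\int_{\Rd}W^{p+1}.
\end{equation}

\item We put
\[
H(t):=d\,G(t)-a\,tg(t),
\qquad
K_{\omega}(t):=H(t)-\omega t^{2}.
\]
For $t>0$, the definitions and the first condition of Assumption \ref{ass} give
\begin{equation}\label{eq:K}
K_{\omega}'(t)=(a+2)f_{\omega}(t)-a\,tf_{\omega}'(t),
\qquad
f_{\omega}(t)-tf_{\omega}'(t)<0 .
\end{equation}
Integrating \eqref{eq:growth}, we obtain
\begin{gather}
\label{eq:Hbound}
|g'(t)|+\frac{|H'(t)|}{t}+\frac{|H(t)|}{t^{2}}\lesssim t^{p_{1}-1}+t^{p_{2}-1},
\\[4pt]
\label{eq:Hlimit}
\lim_{t\to\infty}\frac{H'(t)}{t^{p_{2}}}
=(p_{2}+1)\lim_{t\to\infty}\frac{H(t)}{t^{p_{2}+1}}
=c_{0}:=\frac{a(q-p_{2})C_{2}}{p_{2}}>0 .
\end{gather}
\end{enumerate}
\end{notation}

\begin{lemma}\label{lem:K}
There is $\omega_{0}>0$ such that the following hold for all $\omega>\omega_{0}$:
\begin{enumerate}
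\item[(i)] $f_{\omega}'(t)\le (q+1)t^{q-1}$ for all $t\ge 0$.
\item[(ii)] There is $t_{\omega}>0$ such that $K_{\omega}$ is negative on $(0,t_{\omega})$, and is nonnegative and increasing on $[t_{\omega},\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $p_{2}<q$, the function $g'(t)-t^{q-1}$ is bounded above, which gives (i). By \eqref{eq:Hlimit} and $p_{2}>1$, we have $tH'(t)>2H(t)$ on some interval $[T,\infty)$. Hence $H(t)/t^{2}$ increases to infinity on $[T,\infty)$, and by \eqref{eq:Hbound} it is bounded on $(0,T]$. As $K_{\omega}(t)=t^{2}\{H(t)/t^{2}-\omega\}$, (ii) holds once $\omega$ exceeds that bound.
\end{proof}

We also recall two standard facts. First, every radial $C^{2}$-function satisfies
\begin{equation}\label{eq:volterra}
v(r)=v(0)+\frac{1}{d-2}\int_{0}^{r}\Big\{1-\Big(\frac{\rho}{r}\Big)^{d-2}\Big\}\,\Delta v(\rho)\,\rho\,d\rho .
\end{equation}
Second, let $v\in H^{1}_{\rm rad}(\Rd)$ solve $\Delta v=Vv$, where $V$ is continuous, radial and has a positive limit at infinity. Then $v\in C^{2}(\Rd)$, and $v$, $v'$, $v''$ decay exponentially (see the proofs of Lemmas 1 and 2 in \cite{BL}). Moreover, $v(0)\ne 0$ unless $v\equiv 0$, by \eqref{eq:volterra} and Gronwall's inequality. This applies to $\Phi_{\omega}$ and to the radial elements of $\operatorname{Ker}L_{\omega,+}$. The exponential decay is used only at a fixed frequency, so no uniformity is needed.

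\section{Properties of ground states}\label{sec:prop}

The two results of this section hold for every $\Phi_{\omega}$ as in Notation \ref{not:1}. Put
\[
M_{\omega}:=\Phi_{\omega}(0),
\qquad
\lambda_{\omega}:=\sqrt{f_{\omega}(M_{\omega})/M_{\omega}} .
\]
Here $f_{\omega}(M_{\omega})=-\Delta\Phi_{\omega}(0)\ge 0$, because the origin is a maximum point.

\begin{proposition}\label{prop:bubble}
For $\omega>\omega_{0}$, we have Pohozaev's identity
\begin{equation}\label{eq:poho}
\int_{\Rd}K_{\omega}(\Phi_{\omega})=0
\end{equation}
and the pointwise bound
\begin{equation}\label{eq:bubble}
\Phi_{\omega}(x)\le M_{\omega}W(\lambda_{\omega}x)
\qquad\mbox{for all $x\in\Rd$}.
\end{equation}
\end{proposition}

\begin{proof}
Write $u=\Phi_{\omega}$, omit the subscript from $f_{\omega}$, $K_{\omega}$, $M_{\omega}$, $\lambda_{\omega}$, and put
\[
J(r):=r^{d}\Big\{\frac{d}{2}(u')^{2}+a\,uf(u)\Big\}+ad\,r^{d-1}uu',
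\qquad
w:=u^{-1/a}.
\]
Using $u''=-\frac{d-1}{r}u'-f(u)$ and \eqref{eq:K}, we compute
\begin{equation}\label{eq:Jw}
J'=-r^{d}K'(u)u',
\qquad
\Big(\frac{w'}{r}\Big)'=\frac{w\,J}{a^{2}r^{d+1}u^{2}} .
\end{equation}
Integrating the first identity by parts gives
\begin{equation}\label{eq:J}
J(r)=d\int_{0}^{r}K(u(\rho))\rho^{d-1}\,d\rho-r^{d}K(u(r)).
\end{equation}
Letting $r\to\infty$, we obtain \eqref{eq:poho}.

Next, Lemma \ref{lem:K} (ii) implies $J\ge 0$. Indeed, if $u(r)\ge t_{\omega}$, then $K(u(\rho))\ge K(u(r))$ for $\rho\le r$, so \eqref{eq:J} is nonnegative. If $u(r)<t_{\omega}$, then $K(u)<0$ on $[r,\infty)$, and \eqref{eq:poho} turns \eqref{eq:J} into
\[
J(r)=-d\int_{r}^{\infty}K(u(\rho))\rho^{d-1}\,d\rho-r^{d}K(u(r))>0 .
\]
Thus $w'/r$ is nondecreasing by \eqref{eq:Jw}. Since $u''(0)=-f(M)/d$, it follows that $w'(r)/r\ge w''(0)=w(0)\lambda^{2}/(ad)$. Hence
\[
w(r)\ge w(0)\Big(1+\frac{\lambda^{2}r^{2}}{d(d-2)}\Big),
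\]
which is \eqref{eq:bubble}.
\end{proof}

\begin{lemma}\label{lem:conv}
Let $\omega_{n}\to\infty$, take any solutions $\Phi_{\omega_{n}}$ as in Notation \ref{not:1}, and write $M_{n}:=M_{\omega_{n}}$, $\lambda_{n}:=\lambda_{\omega_{n}}$. Then $M_{n}\to\infty$ and $f_{\omega_{n}}(M_{n})/M_{n}^{q}\to 1$. For large $n$, the functions
\[
Q_{n}(x):=\frac{\Phi_{\omega_{n}}(x/\lambda_{n})}{M_{n}},
\qquad
F_{n}(t):=\frac{f_{\omega_{n}}(M_{n}t)}{f_{\omega_{n}}(M_{n})}
\]
satisfy
\begin{equation}\label{eq:Q}
-\Delta Q_{n}=F_{n}(Q_{n}),
\qquad Q_{n}(0)=1,
\qquad 0<Q_{n}\le W .
\end{equation}
Moreover, $F_{n}(t)\to t^{q}$ in $C^{1}([0,1])$, and $Q_{n}\to W$ locally uniformly.
\end{lemma}

\begin{proof}
By \eqref{eq:poho} and Lemma \ref{lem:K} (ii), we have $M_{n}>t_{\omega_{n}}$, so that
\[
\omega_{n}\le H(M_{n})/M_{n}^{2}\lesssim M_{n}^{p_{1}-1}+M_{n}^{p_{2}-1}.
\]
Therefore $M_{n}\to\infty$ and $\omega_{n}M_{n}^{1-q}\to 0$. Together with \eqref{eq:Hbound}, this gives $M_{n}^{-q}f_{\omega_{n}}(M_{n}t)\to t^{q}$ in $C^{1}([0,1])$, which proves the assertions on $f_{\omega_{n}}(M_{n})$ and $F_{n}$. Rescaling \eqref{eq:main} and \eqref{eq:bubble} yields \eqref{eq:Q}. Finally, \eqref{eq:volterra} gives
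\[
|Q_{n}-W|(r)\le\int_{0}^{r}\Big\{\max_{0\le t\le 1}|F_{n}(t)-t^{q}|+q\,|Q_{n}-W|(\rho)\Big\}\rho\,d\rho ,
\]
and Gronwall's inequality shows that $Q_{n}\to W$ locally uniformly.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Part (i) is proved in Section \ref{sec:radial}, and part (ii) is deduced from it in Section \ref{sec:kernel}.

\subsection{Nondegeneracy in the radial class}\label{sec:radial}

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
If (i) fails, there are $\omega_{n}\to\infty$, solutions $\Phi_{\omega_{n}}$ and nonzero $u_{n}\in H^{1}_{\rm rad}(\Rd)$ such that $L_{\omega_{n},+}u_{n}$ vanishes on radial test functions. This distribution is radial, so $L_{\omega_{n},+}u_{n}=0$. We use the notation of Lemma \ref{lem:conv} and always take $n$ large. Since $u_{n}(0)\ne 0$, we may assume that $u_{n}(0)=a=\Lambda W(0)$. Then $z_{n}(x):=u_{n}(x/\lambda_{n})$ satisfies
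\begin{equation}\label{eq:z}
L_{n}z_{n}=0,\qquad z_{n}(0)=\Lambda W(0),
\qquad\mbox{where } L_{n}:=-\Delta-F_{n}'(Q_{n}).
\end{equation}

\noindent
{\bf Overview of the proof.}~The contradiction comes from three claims.

\medskip\noindent
{\bf Claim 1.}~We have $z_{n}\to\Lambda W$ locally uniformly and $|z_{n}|\lesssim W$ on $\Rd$. There is $R>0$, independent of $n$, such that $z_{n}\le 0$ on $[R,\infty)$.

\medskip\noindent
{\bf Claim 2.}~The ratio $z_{n}/Q_{n}$ is nonincreasing on $[R,\infty)$.

\medskip\noindent
{\bf Claim 3.}
\begin{equation}\label{eq:limit}
\lim_{n\to\infty}\frac{2\langle Q_{n},z_{n}\rangle}{\|Q_{n}\|_{L^{2}}^{2}}=a(p_{2}+1)-d .
\end{equation}

\noindent
{\bf Completion of the proof.}~Let $d=3$ or $4$. Then $W\notin L^{2}(\Rd)$, so $\|Q_{n}\|_{L^{2}}\to\infty$ by Fatou's lemma. Fix $r_{0}\ge R$ and put $\theta_{n}:=z_{n}(r_{0})/Q_{n}(r_{0})$. By Claim 2, $z_{n}\le\theta_{n}Q_{n}$ for $|x|\ge r_{0}$. Hence
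\begin{equation}\label{eq:key}
\frac{\langle Q_{n},z_{n}\rangle}{\|Q_{n}\|_{L^{2}}^{2}}
\le
\theta_{n}+\frac{1}{\|Q_{n}\|_{L^{2}}^{2}}\int_{|x|\le r_{0}}Q_{n}(z_{n}-\theta_{n}Q_{n})
\longrightarrow
\frac{\Lambda W(r_{0})}{W(r_{0})}
\end{equation}
as $n\to\infty$, because the integral over the ball stays bounded. By \eqref{eq:LW}, the last ratio tends to $-a$ as $r_{0}\to\infty$. Claim 3 therefore gives
\[
a(p_{2}+1)-d\le-2a,
\qquad\mbox{that is,}\qquad
p_{2}\le q-2 .
\]
This contradicts \eqref{eq:exponents}.

If $d\ge 5$, then $W\in L^{2}(\Rd)$. By dominated convergence and \eqref{eq:moment} with $p=1$, the limit in \eqref{eq:limit} equals $2a-d$. Thus $p_{2}=1$, which again contradicts \eqref{eq:exponents}.

\medskip\noindent
{\bf Proof of Claim 1.}~By Lemma \ref{lem:conv}, $F_{n}'(Q_{n})\to qW^{q-1}$ locally uniformly. In view of \eqref{eq:LW} and \eqref{eq:z}, formula \eqref{eq:volterra} for $z_{n}-\Lambda W$ and Gronwall's inequality give $z_{n}\to\Lambda W$ locally uniformly.

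By Lemma \ref{lem:K} (i) and Lemma \ref{lem:conv},
\[
F_{n}'(Q_{n})\le(q+1)\frac{M_{n}^{q}}{f_{\omega_{n}}(M_{n})}\,Q_{n}^{q-1}\lesssim W^{q-1}\lesssim r^{-4}.
\]
So we can fix $R\ge d$, independent of $n$, such that $F_{n}'(Q_{n})\le r^{-3}$ on $[R,\infty)$. On this interval, the function $\psi(r):=r^{2-d}-r^{1-d}$ is positive and
\[
-\Delta\psi=(d-1)r^{-d-1}>r^{-3}\psi,
\qquad\mbox{so that}\qquad L_{n}\psi>0 .
\]
The ratio $y_{n}:=z_{n}/\psi$ tends to $0$ at infinity and satisfies
\[
\operatorname{div}(\psi^{2}\nabla y_{n})=\psi\Delta z_{n}-z_{n}\Delta\psi=(\psi L_{n}\psi)\,y_{n}.
\]
Hence it has neither a positive local maximum nor a negative local minimum in $(R,\infty)$. Since $z_{n}(R)\to\Lambda W(R)<0$, we conclude that $y_{n}(R)\le y_{n}\le 0$ on $[R,\infty)$. Thus $z_{n}\le 0$ and $|z_{n}|\lesssim\psi\lesssim W$ there. On $[0,R]$, the bound $|z_{n}|\lesssim W$ follows from the uniform convergence.

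\medskip\noindent
{\bf Proof of Claim 2.}~By \eqref{eq:Q} and \eqref{eq:z},
\[
\big\{r^{d-1}(Q_{n}z_{n}'-z_{n}Q_{n}')\big\}'
=r^{d-1}\big\{F_{n}(Q_{n})-Q_{n}F_{n}'(Q_{n})\big\}z_{n}.
\]
The right-hand side is nonnegative on $[R,\infty)$, by the inequality in \eqref{eq:K} and Claim 1. The Wronskian $r^{d-1}(Q_{n}z_{n}'-z_{n}Q_{n}')$ tends to $0$ at infinity, so it is nonpositive on $[R,\infty)$. This means that $(z_{n}/Q_{n})'\le 0$ there.

\medskip\noindent
{\bf Proof of Claim 3.}~From $-\Delta\Phi_{\omega}=f_{\omega}(\Phi_{\omega})$ we obtain, in the sense of distributions,
\[
L_{\omega,+}\Phi_{\omega}=f_{\omega}(\Phi_{\omega})-\Phi_{\omega}f_{\omega}'(\Phi_{\omega}),
\qquad
L_{\omega,+}(x\cdot\nabla\Phi_{\omega})=2f_{\omega}(\Phi_{\omega}).
\]
Hence $L_{\omega,+}\Lambda\Phi_{\omega}=K_{\omega}'(\Phi_{\omega})$ by \eqref{eq:K}. As $\Lambda\Phi_{\omega}\in H^{1}(\Rd)$ by the exponential decay,
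\[
\langle K_{\omega_{n}}'(\Phi_{\omega_{n}}),u_{n}\rangle=B_{\omega_{n}}(\Lambda\Phi_{\omega_{n}},u_{n})=0 .
\]
After a dilation, this identity and \eqref{eq:poho} read
\[
2\omega_{n}M_{n}\langle Q_{n},z_{n}\rangle=\int_{\Rd}H'(M_{n}Q_{n})z_{n},
\qquad
\omega_{n}M_{n}^{2}\|Q_{n}\|_{L^{2}}^{2}=\int_{\Rd}H(M_{n}Q_{n}).
\]
Dividing the first by the second eliminates the frequency:
\begin{equation}\label{eq:quotient}
\frac{2\langle Q_{n},z_{n}\rangle}{\|Q_{n}\|_{L^{2}}^{2}}
=
\frac{\int_{\Rd}M_{n}^{-p_{2}}H'(M_{n}Q_{n})z_{n}}{\int_{\Rd}M_{n}^{-p_{2}-1}H(M_{n}Q_{n})}.
\end{equation}
By \eqref{eq:Hlimit}, Lemma \ref{lem:conv} and Claim 1, the two integrands on the right converge pointwise to $c_{0}W^{p_{2}}\Lambda W$ and $\frac{c_{0}}{p_{2}+1}W^{p_{2}+1}$, respectively. By \eqref{eq:Hbound}, $Q_{n}\le W\le 1$ and $|z_{n}|\lesssim W$, both are dominated by a constant multiple of $W^{p_{1}+1}$, which is integrable since $p_{1}>\frac{2}{d-2}$. Dominated convergence and \eqref{eq:moment} now give \eqref{eq:limit}.
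\end{proof}

\subsection{The full kernel of $\boldsymbol{L_{\omega,+}}$}\label{sec:kernel}

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
Since $f_{\omega}(\Phi_{\omega})\in H^{1}(\Rd)$, we have $\Phi_{\omega}\in H^{3}(\Rd)$, and differentiating \eqref{eq:main} gives $\partial_{j}\Phi_{\omega}\in\operatorname{Ker}L_{\omega,+}$. Moreover, $\Phi_{\omega}'<0$ on $(0,\infty)$. Indeed, at a positive zero of the nonpositive function $\Phi_{\omega}'$ we would have $\Phi_{\omega}''=0$, hence $f_{\omega}(\Phi_{\omega})=0$, and $\Phi_{\omega}$ would be constant by uniqueness for the radial equation.

Let $z\in\operatorname{Ker}L_{\omega,+}$ be orthogonal to $\partial_{1}\Phi_{\omega},\ldots,\partial_{d}\Phi_{\omega}$. We must show that $z=0$, and by (i) it suffices to show that $z$ is radial. Fix a unit vector $e$ and put
\[
\Omega:=\{x\colon x\cdot e>0\},
\qquad
v(x):=z(x)-z(x-2(x\cdot e)e),
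\qquad
h:=-e\cdot\nabla\Phi_{\omega}.
\]
Both $v$ and $h$ lie in $\operatorname{Ker}L_{\omega,+}$ and are odd across $\partial\Omega$. In particular $v|_{\Omega}\in H^{1}_{0}(\Omega)$. Also, $h>0$ in $\Omega$. For $\varphi\in C_{c}^{\infty}(\Omega)$, testing $L_{\omega,+}h=0$ with $\varphi^{2}/h$ gives Picone's identity
\[
\int_{\Omega}h^{2}\Big|\nabla\frac{\varphi}{h}\Big|^{2}
=\int_{\Omega}\big\{|\nabla\varphi|^{2}-f_{\omega}'(\Phi_{\omega})\varphi^{2}\big\}.
\]
Let $\varphi\to v$ in $H^{1}_{0}(\Omega)$. The right-hand side tends to $\frac{1}{2}B_{\omega}(v,v)=0$, so $v/h$ is constant in $\Omega$ by Fatou's lemma. By oddness, $v$ is a multiple of $h$ on $\Rd$. But $\langle v,h\rangle=2\langle z,h\rangle=0$, so $v=0$. Thus $z$ is invariant under the reflection in every hyperplane through the origin, and is therefore radial.
\end{proof}

\section{Proof of Theorem \ref{thm:morse}}\label{sec:morse}

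\begin{proof}[Proof of Theorem \ref{thm:morse}]
By \eqref{eq:Hbound}, the action is of class $C^{2}$ on $H^{1}(\Rd)$, with $\mathcal{S}_{\omega}'(\Phi_{\omega})=0$ and $\mathcal{S}_{\omega}''(\Phi_{\omega})=B_{\omega}$. Hence $\mathcal{N}_{\omega}'(\Phi_{\omega})u=B_{\omega}(\Phi_{\omega},u)$. The inequality in \eqref{eq:K} gives $B_{\omega}(\Phi_{\omega},\Phi_{\omega})<0$.

Suppose that $B_{\omega}(\Phi_{\omega},u)=0$ and $B_{\omega}(u,u)<0$. Then $B_{\omega}$ is negative definite on the plane $\Pi$ spanned by $\Phi_{\omega}$ and $u$, so $\Phi_{\omega}$ is a strict local maximum of $\mathcal{S}_{\omega}$ on $\Pi$. On the other hand, $\mathcal{N}_{\omega}'(\Phi_{\omega})\Phi_{\omega}\ne 0$, so the zero set of $\mathcal{N}_{\omega}$ in $\Pi$ is a $C^{1}$-curve near $\Phi_{\omega}$. On this curve $\mathcal{S}_{\omega}\ge\mathcal{S}_{\omega}(\Phi_{\omega})$, because $\Phi_{\omega}$ is a ground state. This contradiction proves (i).

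The essential spectrum of $L_{\omega,+}$ is $[\omega,\infty)$ by Weyl's theorem. Thus $B_{\omega}(\Phi_{\omega},\Phi_{\omega})<0$ yields a negative eigenvalue. By (i), $B_{\omega}$ is nonnegative on a subspace of codimension one, so it is not negative definite on any plane. This proves (ii).
\end{proof}

\end{document}
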